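\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Point contact to a compressible Quantum Hall liquid with non-local conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We obtain the impedance of a point contact to a composite fermion metal from the kinetic
equation in a half-plane. Within the Gaussian theory of tunneling, we show that ballistic
motion on short scales leaves the low-bias exponent of a disordered liquid unchanged, for
any Hall angle and wall scattering. For a specular wall at an even denominator filling
$\nu=1/p$ we solve the boundary problem exactly. In the clean limit the current from a
metallic lead is $I\propto V^{1+1/\nu}$, and we compute the leading correction to this
exponent. For a pinhole between two liquids interacting across a thin screen we find instead
the nearly ohmic law $I\propto V/|\ln V|^{2\pi/\nu}$.
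\end{abstract}

\maketitle

Tunneling into the edge of a Quantum Hall (QH) liquid is suppressed at low bias because the
added charge takes time to disperse. For incompressible states, the chiral Luttinger liquid
theory turns this effect into a power law $I\propto V^{\alpha}$ \cite{wen}. Experiments
found such a law, with $\alpha\approx1/\nu$, also at compressible fillings \cite{exp}. There
the bulk is a metal of composite fermions (CFs), each carrying an even number $p$ of flux
quanta \cite{hlr}, and the charge can leave the edge.

Shytov, Levitov, and Halperin \cite{slh} treated this case assuming a local conductivity.
At $\nu=1/p$ and small resistivity their exponent tends to $1+p$. Khveshchenko \cite{khv}
described the quantum point contact (QPC) by an impedance function $g(\omega)$ and also
addressed the ballistic regime. Using the momentum-dependent conductivity of the infinite
system and the Coulomb interaction, he obtained
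$g\approx\nu^{-1}(1+2/|\ln\omega/E_F|)$ and $I\propto V^{1/\nu}/|\ln V|^{2/\nu}$. For a QPC
between two liquids he combined the impedances of the separate sides.

The most complete treatment known to us is that of Levitov, Shytov, and Halperin
\cite{lsh}. They solved the local problem for several long-range interactions, and pointed
out that Ref.~\cite{khv} omits the response of free CFs, which has to be subtracted from
the impedance. They left two problems open. The first is whether the motion on scales below
the mean free path alters the exponent even at the lowest energies. A crude estimate and
preliminary numerical work suggested to them that the change is not large. The second is
the ballistic regime itself, where the non-local conductivity is modified by the wall. Lee
and Wen \cite{lw} had remarked that in a clean liquid the damping by bulk CFs would
change the scaling of their edge theory altogether.

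Here we address both problems in the framework of Ref.~\cite{lsh}. We first prove that
short scales do not change the low-energy exponent at all, Eq.~(9). We then find the exact
impedance of a specular wall at $\nu=1/p$ for all frequencies and scattering rates,
Eq.~(14), and derive its ballistic asymptotics with error bounds. These are Eq.~(20) for a
metallic lead, Eq.~(24) for a single unscreened liquid, and Eq.~(25) for two liquids.

We set $\hbar=e=1$ and work at zero temperature and imaginary frequency $\omega>0$. The CFs
occupy $x>0$ and have velocity ${\bf v}=v(\cos\theta,\sin\theta)$, compressibility
$\kappa=k_F/2\pi v$, scattering time $\tau$, and cyclotron frequency $\Omega$ in the
residual field. Let $f({\bf r},\theta)$ be the local shift of the Fermi energy, including
the electrostatic potential. We write $f=\mu+h$, where $\mu=\langle f\rangle$ is the angular
average. The linearized kinetic equation \cite{kin} is
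\begin{equation}
\frac{\omega n}{\kappa}+{\bf v}\cdot\nabla f+(\Gamma-\Omega\partial_\theta)h
+\rho_H\,{\bf v}\cdot(\hat z\times{\bf j})=0,\qquad
\mu=Wn,\quad {\bf j}=\kappa\langle{\bf v}h\rangle .
\tag{1}
\end{equation}
Here $\Gamma=\omega+1/\tau$, the term with $\rho_H=2\pi p$ is the Chern-Simons electric
field, and $W=1/\kappa+U$ contains the interaction $U$. The lowest moments of (1) are
\begin{equation}
\omega n+\nabla\cdot{\bf j}=0,\qquad
\rho_0\,{\bf j}+\rho_{xy}\,\hat z\times{\bf j}+\nabla\mu+\nabla\cdot\Pi=0,
\tag{2}
\end{equation}
with $\rho_0=2\Gamma/\kappa v^2$, $\rho_{xy}=\rho_H+2\Omega/\kappa v^2$, and the traceless
stress $\Pi_{ij}=2\langle v_iv_jh\rangle/v^2$. The local theory of Refs.~\cite{slh,lsh} is
Eq.~(2) with $\Pi=0$.

Let a current $Je^{iky}$ enter through the wall. This means that
$f_w=f|_{x=0}-2Jv_x/\kappa v^2$ obeys the reflection law of the wall. We allow any linear,
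translationally invariant law that conserves particles, preserves isotropic distributions,
and is passive, $\langle v_x|f_w|^2\rangle\le0$. Specular and diffuse walls and their
mixtures all qualify. At a specular wall the emitted flux is proportional to
$\cos^2\theta$, as for a tunneling amplitude proportional to the normal momentum. The
voltage conjugate to $J$ is $\Phi=(\mu+\Pi_{xx})|_{x=0}$. The square-integrable solution of
(1) defines the impedance $z(k)=\Phi/J$.

The one physical approximation that we adopt, besides Eq.~(1), is the Gaussian
factorization of Ref.~\cite{lsh}. It states that the correlator of the tunneling operator
is $t^{-2}e^{-S(t)}$, where
\begin{equation}
S(t)=\int_0^{E_F}\frac{d\omega}{\omega}\,g(\omega)(1-\cos\omega t),\qquad
g(\omega)=\frac1{2\pi^2}\int_{|k|<1/a}dk\,[z(k)-z^0(k)] .
\tag{3}
\end{equation}
Here $a$ is the size of the contact, and $z^0$ refers to free CFs, $\rho_H=U=0$. For a
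correlator that decays as a power times logarithms, the usual inversion of the Laplace
transform gives $I\propto Ve^{-S(1/V)}$ at low bias.

We begin with the disordered liquid. Fix $\tau<\infty$, any $\Omega$, and any wall. We
assume only that $0\le U\le C/|k|$ as an operator at given $k$, which includes the
unscreened Coulomb interaction. The letter $C$ denotes constants independent of $k$ and of
$\omega\to0$. We write $(f_1,f_2)=\int_0^\infty f_1f_2\,dx$, without complex conjugation,
and $\|\cdot\|$ for the $L^2$ norm, including the angular average.

Two inequalities will be used repeatedly. To get the first, multiply (1) by $\kappa f^*$,
integrate, and take the real part. The terms with $\Omega$ and $\rho_H$ drop out. The
boundary term is $\frac\kappa2\langle v_x|f_w|^2\rangle+{\rm Re}\,J^*\Phi$, so that
\begin{equation}
\omega(n^*,Wn)+\kappa\Gamma\|h\|^2\le{\rm Re}\,J^*\Phi .
\tag{4}
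\end{equation}
The second holds even if (1) has a right-hand side $r$. With $N=\|h\|+\|r\|$,
\begin{equation}
\|\mu\|\le CN/|k|,\qquad|\Phi|\le CN/|k|^{1/2}.
\tag{5}
\end{equation}
To prove it, put $P=\mu+\Pi_{xx}$. The two components of the force balance in (2) give
$\|P'\|\le CN$ and $\|ikP+\Pi_{xy}'\|\le CN$. Multiply the last expression by $wP^*$, where
$w=\min(|k|x,1)$, and integrate by parts. This yields
$|k|\int w|P|^2dx\le CN(\|P\|+\|P'\|)$. Comparing $P(x)$ with $P(x+1/|k|)$ gives
$\|P\|^2\le C\int w|P|^2dx+C\|P'\|^2/k^2$. Hence $\|P\|\le CN/|k|$, and (5) follows from
$|P(0)|^2\le2\|P\|\|P'\|$. Both inequalities also hold in the local theory, with
$h=2{\bf v}\cdot{\bf j}/\kappa v^2$.

Set $J=1$ and consider large $k$ first. Let $f_s$ be the solution of (1) without the term
$\omega n/\kappa$, which is the limit $W\to\infty$. Eqs.~(4) and (5) give
$\|h_s\|\le C|k|^{-1/2}$ and $\|\mu_s\|\le C|k|^{-3/2}$. The argument leading to (4),
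applied to $f-f_s$, gives
\[
\kappa\Gamma\|h-h_s\|^2\le-\omega\,{\rm Re}\,(n^*,Wn-\mu_s)\le\omega\kappa\|\mu_s\|^2/4 .
\]
By (5), $|z-z_s|\le C\omega^{1/2}/k^2$.

The current of $f_s$ is divergence-free, so $\hat z\times{\bf j}=-\nabla\psi$ with
$\psi=ij_x/k$. The Chern-Simons field is then a gradient and can be absorbed into the
potential, as is familiar in edge transport \cite{ch}. Explicitly,
$f_s=f_s^0+\rho_H\psi$, and this isotropic shift respects the wall law. Thus
$z_s=z_s^0+i\rho_H/k$, and
\begin{equation}
|z-z^0-i\rho_H/k|\le C\omega^{1/2}/k^2 .
\tag{6}
\end{equation}
The same bound holds in the local theory.

At small $k$ we compare $f$ with the local solution. The energy balance of the latter reads
${\rm Re}\,z_{\rm loc}=\sigma_{xx}\|\nabla\mu\|^2+\omega(\mu^*,W^{-1}\mu)$, where
$\sigma_{xx}=\rho_0/(\rho_0^2+\rho_{xy}^2)$. Since
$|z_{\rm loc}|^2\le2\|\mu\|\|\mu'\|$ and $W\le C/|k|$, we obtain
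\begin{equation}
|z_{\rm loc}|\le C(k^2+\omega|k|)^{-1/2},\qquad
\omega\|n\|\le(\omega\kappa|z_{\rm loc}|)^{1/2}\le C(\omega/|k|)^{1/4}.
\tag{7}
\end{equation}
Let $\chi(x)=e^{-|k|x}$. Integrating $\sigma_{xx}\nabla^2\mu=\omega n$ against $\chi$ gives
$\omega(\chi,n)=1+O(|kz_{\rm loc}|)=O(1)$. The combinations $j_\pm=j_x\pm ij_y$ obey
\[
j_\pm'\pm kj_\pm=-(1\mp i\rho_{xy}/\rho_0)\,\omega n .
\]
For $k>0$, decay at infinity fixes $j_-(0)\propto\omega(\chi,n)$, and
$j_+(0)=2-j_-(0)$. For $k<0$ the roles are exchanged. Integrating these equations gives
$|j_y(0)|+\|\nabla{\bf j}\|\le C(1+\omega\|n\|)$.

From the local solution we now build the trial distribution
\[
f_t=\mu+\frac{2}{\kappa v^2}\,{\bf v}\cdot({\bf j}-\delta{\bf j}),\qquad
\delta{\bf j}=\hat z\times\nabla\,[\,j_y(0)\,xe^{-x/a}\,].
\]
The correction $\delta{\bf j}$ removes the tangential current at the wall. Hence $f_w$ is
isotropic, and $f_t$ satisfies every admissible boundary condition. Its voltage is
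$z_{\rm loc}$.

When inserted into (1), $f_t$ leaves a remainder $r$ with $\langle r\rangle=0$. The first
harmonic of $r$ is proportional to $\delta{\bf j}$ and the second to
$\nabla({\bf j}-\delta{\bf j})$, so $\|r\|\le C(1+\omega\|n\|)$. The energy balance for
$f-f_t$ gives $\Gamma\|h-h_t\|\le\|r\|$. From (5) and (7),
\begin{equation}
|z-z_{\rm loc}|\le C\,(|k|^{-1/2}+\omega^{1/4}|k|^{-3/4}),
\tag{8}
\end{equation}
and likewise for $z^0$. Using (8) for $|k|<\omega^{1/3}$ and (6) elsewhere, we arrive at
\begin{equation}
g(\omega)=g_{\rm loc}(\omega)+O(\omega^{1/6}).
\tag{9}
\end{equation}

The error is integrable with the weight $d\omega/\omega$, so it affects only the prefactor
of the current. The low-bias laws of Refs.~\cite{slh,lsh} are therefore exact in the
kinetic theory. This answers the first question, with no restriction on the Hall angle, the
roughness of the wall, or the ratio of $a$ to the mean free path.

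We turn to the second question and take, from now on, $\nu=1/p$ (so $\Omega=0$) and a
specular wall. Let $q^2=q_x^2+k^2$. For a function $F(q)$, we denote by $F_N$ and $F_D$ the
operators that multiply the cosine and the sine transform in $x$ by $F$. The cosine and
sine transforms of $\chi$ are $|k|/q^2$ and $q_x/q^2$.

As in the theory of the anomalous skin effect \cite{rs}, we continue $f$ to $x<0$ by
reflection. We then eliminate the higher angular harmonics $f_l$, as is done in
electron hydrodynamics \cite{guo}. The Chern-Simons term changes sign under the reflection,
but it enters only the equations with $l=\pm1$. For $l\ge2$,
\[
\Gamma f_l+\tfrac{iv}2\,[(q_x-ik)f_{l-1}+(q_x+ik)f_{l+1}]=0,
\]
apart from the source $(4J/\kappa)\cos^2\theta\,\delta(x)$. The source just cancels the
delta function produced by the jump of $j_x$. The decaying solution has
$f_{l+1}/f_l=-iv(q_x-ik)/(\Gamma+R)$ with $R=\sqrt{\Gamma^2+v^2q^2}$, and similarly for
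negative $l$. With derivatives taken at $x>0$, this gives
\begin{equation}
\Pi_{xx}=-\eta_N(\partial_xj_x-ikj_y),\quad
\Pi_{xy}=-\eta_D(\partial_xj_y+ikj_x),\quad
\eta=\frac1{\kappa(\Gamma+R)} .
\tag{10}
\end{equation}
We also define $\rho(q)=\rho_0+\eta q^2=(\Gamma+R)/\kappa v^2$.

Put $s=\nabla\cdot{\bf j}=-\omega n$ and write
${\bf j}=-\nabla\phi+\hat z\times\nabla\psi$ with $\psi(0)=0$. The condition $j_x(0)=J$
gives
\[
\phi=(q^{-2})_Ds+\phi(0)\chi,\qquad|k|\phi(0)=J+(\chi,s).
\]
We use the rules $\partial_xF_N=F_D\partial_x$ and
$\partial_xF_D\varphi=F_N[\varphi'+2\varphi(0)\delta(x)]$, where $2\delta(x)$ has unit
cosine transform. Eq.~(10) then gives
\[
\nabla\cdot\Pi=-\nabla\eta_Ns+\hat z\times\nabla(\eta q^2)_D\psi
-4ikJ\,\hat y\,\eta_N\delta(x).
\]
The last term equals $-J\nabla(2|k|\eta_N\chi)-J\hat z\times\nabla(2ik\eta_D\chi)$. The
force balance becomes
\begin{equation}
\nabla[\mu-\rho_0\phi-\eta_Ns-2|k|J\eta_N\chi-\rho_H\psi]
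+\hat z\times\nabla[\rho_D\psi-2ikJ\eta_D\chi-\rho_H\phi]=0 .
\tag{11}
\end{equation}

The two brackets are conjugate harmonic functions, so both are multiples of $\chi$. The
second equals $-\rho_H\phi(0)$ at the wall. The first is therefore
$i\,{\rm sgn}(k)\rho_H\phi(0)\chi$. Eliminating $\psi$, using $\mu=-Ws/\omega$, and taking
$\Pi_{xx}(0)$ from (10), we find
\begin{equation}
Ts=-\zeta\,[J+(\chi,s)]\,\chi-Jb,\qquad
\Phi=\zeta\,[J+(\chi,s)]+(b,s)+z_cJ,
\tag{12}
\end{equation}
where
\begin{equation}
\begin{gathered}
T=\frac W\omega+\Big(\frac{\rho_0}{q^2}+\frac{\rho_H^2}{\rho q^2}\Big)_D+\eta_N,\qquad
\zeta=\frac{\rho_0}{|k|}+\xi,\qquad\xi=\frac{i\rho_H}k,\\
b=b_1+b_2,\qquad b_1=2|k|\eta_N\chi,\qquad b_2=2ik\rho_H(\eta/\rho)_D\chi .
\end{gathered}
\tag{13}
\end{equation}
The contact term $z_c=(8k^2/\pi)\int_0^\infty dq_x\,(\eta/q^2)(1-\eta q_x^2/\rho)$ depends
on neither $\rho_H$ nor $U$, so it cancels in (3).

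The operator $T$ is real, symmetric, and positive. Solving (12) for $(\chi,s)$ gives the
exact impedance
\begin{equation}
\begin{gathered}
z=z_c+\frac{(1-X)^2}{Y+1/\zeta}-B,\\
Y=(\chi,T^{-1}\chi),\qquad X=(b,T^{-1}\chi),\qquad B=(b,T^{-1}b).
\end{gathered}
\tag{14}
\end{equation}
As a check, take $\eta=0$ and constant $W$. Then
$1/z=\sigma_{xx}\sqrt{k^2+\omega/W\sigma_{xx}}-i\sigma_{xy}k$, which is the diffusive kernel
of Refs.~\cite{slh,khv}.

We first evaluate (14) for a metallic lead. Its image charges make the interaction diagonal
in the sine basis, $W=(W_q)_D$ with $W_q=1/\kappa+U_q$. We assume that $U_q\ge0$ is
non-increasing and $qU_q$ is non-decreasing. This covers contact, gate-screened, and Coulomb
potentials. Define
\begin{equation}
\frac1{A(q)}=\frac{W_q}\omega+\frac{\rho_0}{q^2}+\frac{\rho_H^2}{\rho q^2},\qquad
\omega_q=\frac{q^3W_q}{2\pi p^2k_F},
\tag{15}
\end{equation}
so that $T=A_D^{-1}+\eta_N$. Since $\eta_N\le1/2\kappa\omega\le A_D^{-1}/2$, the expansion
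of $T^{-1}$ in $\eta_N$ converges geometrically. Eq.~(14) thus gives the whole
diffusive-to-ballistic crossover in terms of explicit integrals.

The frequency $\omega_q$ is the relaxation rate of the clean bulk \cite{hlr}. Let $q_0$
solve $\omega_{q_0}=\omega$, and assume $q_0v\tau\ge1$. In the estimates we set $v=k_F=1$
and $L=\ln(E_F/\omega)$. The sign $\lesssim$ means an inequality up to a constant times a
fixed power of $L$, uniformly in $\omega$, $\tau$, and $k$.

Our assumptions give $\omega\le Cq_0^2$ and
\[
A\le C(\Gamma+q)q^2,\qquad A\le Cq_0^2\min(q,1),
\]
as well as $A\ge q_0^3/C$ for $2q_0<q<3q_0$.

To control $\eta_N$, let $\chi_\lambda=e^{-\lambda x}$. The operators $F_N$ and $F_D$ with
$F=1/(q_x^2+\lambda^2)$ differ by $|\chi_\lambda)(\chi_\lambda|/\lambda$. A superposition
of these gives
\begin{equation}
\Big(\frac1{\sqrt{q_x^2+M^2}}\Big)_N-\Big(\frac1{\sqrt{q_x^2+M^2}}\Big)_D
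=\frac2\pi\int_M^\infty\frac{|\chi_\lambda)(\chi_\lambda|\,d\lambda}{\sqrt{\lambda^2-M^2}} .
\tag{16}
\end{equation}
Take $M^2=k^2+\Gamma^2$ and use $\eta\le1/\kappa R$ and $A/R\le Cq_0^2$. By the Schwarz
inequality, $|\chi_\lambda)(\chi_\lambda|\le(\chi_\lambda,A_D\chi_\lambda)A_D^{-1}$, and
$(\chi_\lambda,A_D\chi_\lambda)\lesssim q_0^2/(1+\lambda)$. It follows that
\begin{equation}
\eta_N\lesssim q_0^2A_D^{-1},\qquad
(b_1,T^{-1}b_1)\lesssim q_0^2\,(b_1,\eta_N^{-1}b_1)
=4q_0^2k^2(\chi,\eta_N\chi)\lesssim q_0^2 .
\tag{17}
\end{equation}

If we drop $\eta_N$ and $b_1$, then $Y=K_0[A]$, $X=\xi K_1[\beta A]$, and
$B=\xi^2K_2[\beta^2A]$. Here $\beta=\eta q^2/\rho$ and
\begin{equation}
K_m[F]=\frac2\pi\int_{|k|}^\infty\frac{dq}{q^2}\,F(q)\sqrt{1-\frac{k^2}{q^2}}\,
\Big(\frac{2k^2}{q^2}\Big)^m .
\tag{18}
\end{equation}
Since $\beta A\le Cq^3$, we have $Y\lesssim q_0^2$, $|B|\lesssim\min(1,q_0^2/k^2)$, and
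$|X|\lesssim q_0$. The lower bound on $A$ gives $|Y+1/\zeta|\ge(q_0^2+|k|)/C$.

We shall keep $z$ to the accuracy
\[
\epsilon(k)=(q_0^2+\Gamma)/(q_0^2+|k|),
\]
whose integral over $k$ is $\lesssim q_0^2+\Gamma$. By (17) and the Schwarz inequality,
restoring $\eta_N$ and $b_1$ changes $Y$ by $\lesssim q_0^4$, $X$ by $\lesssim q_0^2$, and
$B$ by $\lesssim\epsilon$. All of these change $z$ by $\lesssim\epsilon$, and so does the
term $X^2$.

Let $Y_*$ be the value of $K_0[A]$ at $k=0$. For any $F$, let $\Delta K_0[F]$ be $K_0[F]$
minus its value at $k=0$. The clean static limit of $A$ is
\[
A_0=\frac{q^3}{\rho_H^2\kappa v}\,\frac{\omega}{\omega+\omega_q}.
\]
We have $0\le\rho-q/\kappa v\le\rho_0$ and $1-\beta=\rho_0/\rho$, which imply
$|\beta^mA-A_0|\le C\Gamma q^2$ for $m=0,1,2$. Using $A_0$ in $\Delta K_0$, $K_1$, and $K_2$
therefore changes each by $O(\Gamma|k|)$. Together with $|B|\lesssim1$, this shows that $z$
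changes by $\lesssim\epsilon$.

After this replacement the three quantities are $\lesssim\min(k^2,q_0^2)$. Both
$1/(Y+1/\zeta)$ and $1/(Y_*+1/\zeta)$ equal $\xi$ up to a relative error $\lesssim\epsilon$.
Hence, to the accuracy $\epsilon$,
\begin{equation}
z-z_c=\frac1{Y_*+1/\zeta}+\frac{\rho_H^2}{k^2}\,(\Delta K_0+2K_1+K_2)[A_0].
\tag{19}
\end{equation}

With $\rho_c=\rho_0+i\rho_H$, the first term contributes
$\pi^{-2}{\rm Re}\,[\rho_c\ln(1+1/a\rho_cY_*)]$ to $g$. This equals $p$ up to an error
$\lesssim q_0^2+\Gamma$. In the second term we extend the integral to all $k$, at a cost
$\lesssim q_0^2$, and substitute $k=qw$. It is then evaluated by
\[
\int_{-\infty}^\infty\frac{dw}{w^2}\Big[(1+2w^2)^2\sqrt{\max(1-w^2,0)}-1\Big]
=-\pi+2\pi+\frac\pi2=\frac{3\pi}2,
\]
and contributes $(3\rho_H^2/2\pi^2)\int_0^\infty dq\,A_0/q^3$.

It remains to bound the free term. At $\rho_H=U=0$, the operator $T$ is at most $3/2$ times
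its local form, so $Y+1/\zeta\ge\frac23\sqrt{k^2+\kappa\omega\rho_0}/\rho_0$. Moreover,
$X^2\le YB$ and $B\le\kappa\omega\|b_1\|^2\le C\omega/(\Gamma+|k|)$. Thus
$\int|z^0-z_c|\,dk\lesssim\Gamma$. Collecting terms and restoring units, we obtain
\begin{equation}
g(\omega)=p+\frac3{\pi k_F}\int_0^\infty dq\,\frac{\omega}{\omega+\omega_q}+\delta g,
\qquad|\delta g|\lesssim\frac{q_0^2}{k_F^2}+\frac1{k_Fv\tau}.
\tag{20}
\end{equation}
For a contact interaction $U_0$ and for the Coulomb interaction $U_q=u/q$ this gives,
respectively,
\begin{equation}
g\simeq p+\frac2{\sqrt3}\Big[\frac{p^2\omega}{2(1+\kappa U_0)E_F}\Big]^{1/3},\qquad
g\simeq p+\frac{3p}2\Big(\frac{2\pi\omega}{uk_F}\Big)^{1/2},
\tag{21}
\end{equation}
where $E_F=k_Fv/2$.

In a clean liquid, therefore, $I\propto V^{1+p}$ with no logarithmic factor, and the
exponent is approached as a fractional power of the energy. The correction in (20), of
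order $q_0/k_F$, dominates the effect of disorder as long as $q_0v\tau\gg1$, up to
logarithms. In the two cases (21) this means $\omega\tau\gg(k_Fv\tau)^{-2}$ and
$\omega\tau\gg(k_Fv\tau)^{-1}$. The ballistic regime thus extends far below the scale
$1/\tau$ at which Refs.~\cite{khv,lsh} placed the crossover.

Finally, we consider unscreened Coulomb forces at $\tau=\infty$, where
$q_0\sim\omega^{1/2}$. The interaction of a charge with its mirror image is
$H=(U_N-U_D)/2$, which is $u/2$ times the operator (16) at $M=|k|$. Define
\[
T_c=A_D^{-1}+\eta_N+cH/\omega,\qquad Y_c=(\chi,T_c^{-1}\chi).
\]
The case $c=0$ is the one just treated, and $c=1$ describes a liquid with no metal nearby.
The case $c=2$ will be needed for two liquids. We claim that for $|k|<q_0/2$
\begin{equation}
Y_0=\frac{\omega}{\pi u}\,[L+O(1)],\qquad
\frac{\omega}{Y_c}=\frac{cu}\pi\Big[\ln\frac{q_0}{|k|}+\gamma_c\Big]\quad(c=1,2).
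\tag{22}
\end{equation}
Here $\gamma_c$ is bounded, and it varies by $\lesssim\omega^{1/4}$ over the window
$\omega^{9/8}<|k|<\omega^{7/8}$.

By (17) we may drop $\eta_N$. The formula for $Y_0$ then follows from (18), because the
region $q<q_0$ contributes $O(\omega)$, while for $q>q_0$ we have
$A=\omega q\,(u+q/\kappa)^{-1}[1+O(q_0^2/q^2)]$. For the other two we use the variational
principle
\begin{equation}
\frac\omega{Y_c}=\min_{s_{|k|}=1}\Big[{\cal E}
+\frac{cu}\pi\int_{|k|}^\infty\frac{s_\lambda^2\,d\lambda}{\sqrt{\lambda^2-k^2}}\Big],
\qquad{\cal E}=\omega(s,A_D^{-1}s),\quad s_\lambda=(\chi_\lambda,s),
\tag{23}
\end{equation}
where $s(x)$ runs over real functions.

The trial function $s=q_0(2-q_0x)e^{-q_0x}$ has
$s_\lambda=1-\lambda^2/(q_0+\lambda)^2$. Its sine transform is
$2q_0q_x^3/(q_0^2+q_x^2)^2$, so ${\cal E}=O(1)$. After normalization it gives
$\gamma_c\le C$. Conversely, every admissible $s$ obeys
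\[
(s_\lambda-1)^2\le\frac{\cal E}\omega\,\big(\chi_\lambda-\chi,A_D(\chi_\lambda-\chi)\big)
\le C{\cal E}\,\frac{\lambda(\lambda+\omega)}\omega .
\]
Keep only $\lambda<q_0$ in (23) and use $s_\lambda^2\ge1-2|s_\lambda-1|$. The bracket is
then at least $(cu/\pi)\ln(q_0/|k|)+{\cal E}-C\sqrt{\cal E}$, which proves
$\gamma_c\ge-C$.

Now let $k$ lie in the window, and put $Q=\omega^{3/4}$. The minimizer has
${\cal E}=O(L)$. Deleting its sine components with $q_x<Q$ lowers ${\cal E}$. By the
Schwarz inequality, it changes $s_\lambda$ by
$\lesssim\omega^{1/4}\min(1,Q^2/\lambda^2)$. To the accuracy $\omega^{1/4}$ we may
therefore minimize over functions with no such components.

For these functions $|s_\lambda-s_0|\lesssim\omega^{1/4}\lambda^2/Q^2$, again by the
Schwarz inequality. Also $k^2/Q^2\le\omega^{1/4}$. To the same accuracy, the constraint
becomes $s_0=1$, the energy ${\cal E}$ takes its $k=0$ form, and the integral in (23) equals
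$\ln(2Q/|k|)+\int_Q^\infty s_\lambda^2\,d\lambda/\lambda$. Only the explicit logarithm
depends on $k$, which completes the proof of (22).

Since $T_c\ge T_0$, the bounds $|X|\lesssim q_0$ and $\int|B|\,dk\lesssim q_0$ still hold.
By (22), $\int dk/|Y_c+1/\zeta|\lesssim1$. Hence $X$ and $B$ contribute
$\lesssim\omega^{1/2}$ to $g$. The real part of $1/(Y_c+1/\zeta)$ is
$\lesssim\min(1/Y_c,\omega/k^2)$, so momenta outside the window contribute
$\lesssim\omega^{1/8}$. Inside the window $\rho_0$ gives only a power correction, and we
may set $1/\zeta=-ik/\rho_H$.

For a single liquid, put $\Lambda=\ln(q_0/k)+\gamma_1$ with $\gamma_1$ frozen, and let
$w=k/\rho_HY_1$. Then $d\ln w=(1-1/\Lambda)\,d\ln k$ and
$\Lambda=L/2+O(\ln L+|\ln w|)$. Integrating over the window, we find
\begin{equation}
g\simeq\frac{2p}\pi\int\frac{dw}{1+w^2}\,\frac\Lambda{\Lambda-1}
=p\Big[1+\frac2L+O\Big(\frac{\ln L}{L^2}\Big)\Big],\qquad
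I\propto\frac{V^{1+p}}{|\ln V/E_F|^{2p}} .
\tag{24}
\end{equation}
In this geometry the exact boundary treatment confirms the impedance proposed in
Ref.~\cite{khv}. The additional power of $V$ comes from the free CF propagator in (3).

The outcome is quite different for the other geometry of Ref.~\cite{khv}, a pinhole in an
infinitely thin straight screen between two identical liquids. We reflect the left liquid
onto $x>0$. This reverses its $\rho_H$, and the two liquids then interact through $H$. The
half-difference and the half-sum of their densities are governed by $T_0$ and $T_2$.

In this basis, Eqs.~(12) and (14) hold as $2\times2$ matrix equations. The terms $\xi$ and
$b_2$ become off-diagonal, and the current is injected into the first component only. The
matrix to be inverted is
\[
Y+\zeta^{-1}=\begin{pmatrix}Y_0+\sigma_{xx}|k|&-i\sigma_{xy}k\\
-i\sigma_{xy}k&Y_2+\sigma_{xx}|k|\end{pmatrix},\qquad
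\sigma_{xx}-i\sigma_{xy}=1/\rho_c .
\]
Every element of its inverse is $\lesssim1/Y_2$, and is $\lesssim1/|k|$ for $|k|>\omega$.
The diagonal elements are also $\lesssim\omega/k^2$. As before, we may discard $X$, $B$,
$\rho_0$, and the momenta outside the window.

The impedance of each side is then $z-z_c=Y_2/(Y_0Y_2+k^2/\rho_H^2)$. Put
$k=\rho_H\omega w/u$. By (22), $Y_2=\pi\omega/uL$ and $Y_0Y_2=\omega^2/u^2$, both with
relative error $O((1+|\ln w|)/L)$. The integral over $w$ is again Lorentzian. Each side
contributes $g$ to the action (3), so
\begin{equation}
g=\frac{\pi p}L+O\Big(\frac1{L^2}\Big),\qquad
I\propto\frac V{|\ln V/E_F|^{2\pi/\nu}} .
\tag{25}
\end{equation}

Combining the impedances of two independent sides would have given the exponent $1+2p$.
Instead the anomalous power disappears, because the electron is attracted to the hole that
it leaves across the screen. The remaining power of the logarithm depends on nothing but
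the filling factor.

A Coulomb enhancement of tunneling is known for parallel incompressible edges \cite{line},
where the exponent decreases as $L^{-1/2}$. That logarithm is the one in $Y_2$, familiar
from edge magnetoplasmons \cite{vm}. A compressible liquid supplies a second one, since the
capacitance $Y_0/\omega$ across the screen grows as the charge penetrates to the depth
$1/q_0$. Together they produce the $1/L$ law.

In summary, we have extended the theory of a QPC in a compressible QH liquid to the
non-local response of CFs near a wall. With disorder, the low-bias exponent of the local
theory receives no correction from ballistic scales. In a clean liquid at $\nu=1/p$ the
exponent is $1+1/\nu$ for tunneling from a normal lead, with the corrections (21) or (24).
Between two liquids coupled across a thin screen the current follows the nearly ohmic law
(25).

These statements concern the model defined by Eqs.~(1) and (3), which has a uniform density
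and a contact located on the wall. It omits Friedel oscillations, localization corrections,
and non-Gaussian gauge fluctuations. The ballistic results assume a specular wall, and the
coefficient in (20) refers to the $\cos^2\theta$ emission pattern. Within this model,
non-local conductivity does not bring the low-bias exponent down to the observed value
$1/\nu$ \cite{exp}, so that discrepancy must have another origin.

\begin{thebibliography}{99}
\bibitem{wen} X.-G. Wen, Phys. Rev. B {\bf 41}, 12838 (1990); C. L. Kane, M. P. A. Fisher,
and J. Polchinski, Phys. Rev. Lett. {\bf 72}, 4129 (1994).
\bibitem{exp} M. Grayson {\it et al.}, Phys. Rev. Lett. {\bf 80}, 1062 (1998); A. M. Chang,
Rev. Mod. Phys. {\bf 75}, 1449 (2003).
\bibitem{hlr} B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B {\bf 47}, 7312 (1993).
\bibitem{slh} A. V. Shytov, L. S. Levitov, and B. I. Halperin, Phys. Rev. Lett. {\bf 80},
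141 (1998).
\bibitem{khv} D. V. Khveshchenko, {\it Quantum point contact in a compressible Quantum Hall
liquid}, cond-mat/9710137; see also cond-mat/9806270. Our $p$ is denoted there by $2p$.
\bibitem{lsh} L. S. Levitov, A. V. Shytov, and B. I. Halperin, Phys. Rev. B {\bf 64},
075322 (2001), cond-mat/0005016. The open problems are stated in Sec.~I\,A and Appendix~A.
\bibitem{lw} D.-H. Lee and X.-G. Wen, cond-mat/9809160.
\bibitem{kin} S. H. Simon and B. I. Halperin, Phys. Rev. B {\bf 48}, 17368 (1993);
Y. B. Kim, P. A. Lee, and X.-G. Wen, cond-mat/9504063.
\bibitem{ch} D. B. Chklovskii and B. I. Halperin, cond-mat/9611185.
\bibitem{rs} G. E. H. Reuter and E. H. Sondheimer, Proc. R. Soc. London A {\bf 195}, 336
(1948).
\bibitem{guo} H. Guo, E. Ilseven, G. Falkovich, and L. S. Levitov, Proc. Natl. Acad. Sci.
USA {\bf 114}, 3068 (2017).
\bibitem{line} K. Moon and S. M. Girvin, Phys. Rev. B {\bf 54}, 4448 (1996); C. L. Kane and
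M. P. A. Fisher, cond-mat/9609175; L. P. Pryadko, E. Shimshoni, and A. Auerbach,
cond-mat/9910380.
\bibitem{vm} V. A. Volkov and S. A. Mikhailov, Sov. Phys. JETP {\bf 67}, 1639 (1988).
\end{thebibliography}

\end{document}
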